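# Computing Approximate Strong Equilibria on Related and Unrelated Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

A schedule is an *$\alpha$-strong equilibrium* ($\alpha$-SE) if no coalition of jobs can migrate so that each member reduces its cost by a factor greater than $\alpha$. Exact strong equilibria exist in every job scheduling game, but the known construction solves an NP-hard problem. We study how well they can be approximated in polynomial time.

Our main result is a polynomial-time algorithm that computes a 2-SE on unrelated machines, with makespan at most twice the optimum. To our knowledge, this is the first constant-factor guarantee for this setting, in which Nash equilibria can be arbitrarily unstable.

For related machines we give an approximation scheme: a $(1+\varepsilon)$-SE with makespan at most $1+\varepsilon$ times the optimum can be computed for any number of machines. Such a scheme was known only for a fixed number of identical machines. Our scheme also covers a fixed number of unrelated machines.

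Finally, we show that unrelated machines admit no such scheme in general. Computing an $\alpha$-SE is NP-hard for $\alpha<\sqrt{3/2}$, and any $\alpha<\sqrt2$ would improve the classical 2-approximation for makespan minimization.

## 1. Introduction

In a job scheduling game, each of $n$ jobs selects one of $m$ machines and pays the total load of that machine. A Nash equilibrium (NE) is a schedule that no single job wishes to leave. When jobs can coordinate, the appropriate notion is the *strong equilibrium* (SE) of Aumann (1959), from which no group can move to the benefit of all its members. Andelman, Feldman, and Mansour (2007) proved that a schedule with a lexicographically minimal sorted load vector is an SE, even on unrelated machines. Such a schedule minimizes the makespan, so it is NP-hard to find.

Feldman and Tamir (2009) therefore asked how close to an SE one can get. They measured a schedule by its *minimum improvement ratio* $IR_{min}$, the largest factor by which some coalition can reduce the cost of all its members. For identical machines they bounded this ratio for Nash equilibria and for the Longest Processing Time (LPT) rule. They also gave an approximation scheme whose running time is exponential in $m$. Other machine environments were left as an open problem.

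On unrelated machines, neither unilateral stability nor a good makespan protects against coalitions. Consider the following extension of an example of Feldman and Tamir. Job 1 can run only on machine 1, in time $X>1$. Job 2 takes time $X$ on machine 2 and time 1 on machine 3, and job 3 takes time $X$ on machine 3 and time 1 on machine 2. Placing job $i$ on machine $i$ gives an NE of optimal makespan. Yet jobs 2 and 3 both gain a factor of $X$ by swapping. A stable schedule must be efficient at every load scale at once.

We obtain three results, summarized in Table 1.

**1. Unrelated Machines:** We compute in polynomial time a 2-SE whose makespan is at most twice the optimum (Theorem 3.1). The makespan guarantee equals that of Lenstra, Shmoys, and Tardos (1990), which is still the best known (see Schieber, Shachnai, & Tamir, 2026). Thus approximate stability against all coalitions comes at no loss in the approximation ratio. The algorithm splits the machines into layers of comparable load and sets a price for each machine. The layers and prices form a short certificate of stability.

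**2. Approximation Schemes:** For every fixed $\varepsilon>0$, we compute in polynomial time a $(1+\varepsilon)$-SE with makespan at most $1+\varepsilon$ times the optimum, on any number of related machines (Theorem 4.1). This is new already for identical machines. The same method handles a fixed number of unrelated machines.

**3. Hardness:** An algorithm for $\alpha$-SE on unrelated machines yields an $(\alpha^2+\varepsilon)$-approximation for the makespan (Theorem 5.1). Hence there is no approximation scheme for arbitrarily many unrelated machines unless P = NP.

| Machines | Earlier guarantee | This paper |
|---|---|---|
| identical | $5/4$; and $1+\varepsilon$ for fixed $m$ | $1+\varepsilon$ |
| related | $1.1011$ for $m=2$ | $1+\varepsilon$ |
| unrelated, fixed $m$ | none known | $1+\varepsilon$ |
| unrelated | none known | $2$; NP-hard below $\sqrt{3/2}$ |

Table 1: Values of $\alpha$ for which an $\alpha$-SE can be computed in polynomial time. The number of machines is part of the input unless stated otherwise.

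**Related work:** The notion of an $\alpha$-SE appears in the work of Albers (2009) on network design. Following Feldman and Tamir, Chen (2009) analyzed four identical machines, and Chen, Li, and Zhang (2014) showed that every NE on any number of identical machines is a $\frac54$-SE. Epstein, Feldman, Tamir, Witkowski, and Witkowski (2013) studied two related machines, where every NE is a $\frac54$-SE and every LPT schedule is a $1.1011$-SE. The makespan of exact strong equilibria was studied by Andelman et al. (2007) and by Fiat, Kaplan, Levy, and Olonetsky (2007). Harks, Hoefer, Klimm, and Skopalik (2013) compute exact strong equilibria in several classes of bottleneck congestion games with unweighted players. They lower capacities and fix the resources that become tight, a pattern that both of our algorithms follow.

Our price updates build on the combinatorial 2-approximation for the makespan of Gairing, Monien, and Woclaw (2007), and on the auction method of Bertsekas (1988). From the former we take the division of machines into three load classes and the pushing of whole jobs according to machine potentials. That algorithm works with one global load threshold, whereas stability requires a certificate at every scale. Our dynamic program for related machines is in the style of Hochbaum and Shmoys (1988) and of Epstein and Sgall (2004).

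## 2. Model and Preliminaries

### 2.1 Job Scheduling Games

There is a set $N$ of $n$ jobs and a set $M$ of $m$ machines. Job $j$ has processing time $p_{ij}$ on machine $i$. On *unrelated* machines, each $p_{ij}$ is a positive integer or $\infty$, and every job has a finite time on some machine. We write $p_{max}$ for the largest finite time. On *related* machines, after scaling, $p_{ij}=p_jt_i$ for positive integers $p_j$ (the size of the job) and $t_i$ (the inverse speed of the machine). The machines are *identical* if all $t_i$ are equal.

A schedule $s$ assigns each job $j$ to a machine $s_j$ on which its time is finite. The load of machine $i$ is $L_i(s)=\sum_{j:s_j=i}p_{ij}$, and the cost of job $j$ is $L_{s_j}(s)$. The makespan is the maximum load, and $OPT$ is the minimum makespan. We abbreviate $L_i(s)$ and $L_i(s')$ to $L_i$ and $L_i'$.

### 2.2 Deviations by Coalitions

Given schedules $s$ and $s'$, job $j$ *migrates* if $s'_j\ne s_j$.

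**Definition 2.1** *Let $\alpha\ge1$. A schedule $s'\neq s$ is an* $\alpha$-deviation *from $s$ if $L'_{s'_j}<L_{s_j}/\alpha$ for every migrating job $j$. A schedule is an* $\alpha$-SE *if it has no $\alpha$-deviation.*

Coalition members that do not migrate can be dropped from the coalition. So this is the condition $IR_{min}(s)\le\alpha$ of Feldman and Tamir.

The *migration graph* of a deviation has an arc from $s_j$ to $s'_j$ for every migrating job $j$. Its vertices are the endpoints of these arcs. A deviation is *unilateral* if one job migrates, and *cyclic* if its migration graph is strongly connected. In a cyclic deviation, every vertex receives a job from another vertex. The next observation refines the minimal-coalition argument of Feldman and Tamir.

**Observation 2.2** *A schedule that has an $\alpha$-deviation has one that is unilateral or cyclic.*

*Proof*: Let $K$ be a strongly connected component of the migration graph with no outgoing arc. If $K=\{k\}$, then some job enters $k$ and none leaves, and we keep only the migration of this job. Otherwise, we keep only the migrations that start in $K$, all of which also end in $K$. In both cases, each machine of $K$ loses the same jobs as in the original deviation and receives a subset of the same jobs. So every remaining migrant still improves by a factor greater than $\alpha$. □

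## 3. A 2-Strong Equilibrium on Unrelated Machines

**Theorem 3.1** *There is a deterministic polynomial-time algorithm that, for any instance on unrelated machines, computes a 2-SE with makespan at most $2\,OPT$.*

We first give a sufficient condition for stability, and then show how to meet it. Throughout the section, $\beta=9/8$.

### 3.1 Layered Schedules

**Definition 3.2** *A schedule is* layered *if there are a partition $R_1,\dots,R_h$ of the machines, levels $T_1,\dots,T_h\ge0$, and prices $y_i>0$ for $i\in M$, such that the following hold for every $r$, where $A_r=R_r\cup\dots\cup R_h$.*

*(L1) Every machine in $A_r$ has load at most $2T_r$, and every machine in $R_r$ has load at least $T_r$.*

*(L2) If job $j$ is on a machine $i\in R_r$, and $p_{kj}<T_r$ for some $k\in A_r$, then $k\in R_r$ and $y_ip_{ij}\le\beta y_kp_{kj}$.*

By (L2), a migration inside a layer can reduce the price-weighted size of a job by a factor of at most $\beta$. We show that a coalition needs a larger saving. This is why the slack $\beta$, which makes the algorithm fast, does not affect the factor 2.

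**Lemma 3.3** *Every layered schedule is a 2-SE.*

*Proof*: Suppose that $s'$ is a unilateral or cyclic 2-deviation from a layered schedule $s$. Let $K$ be the vertex set of its migration graph. Let $r$ be the smallest index with $R_r\cap K\neq\emptyset$, and let $T=T_r$. Since $K\subseteq A_r$, every migrating job has cost at most $2T$ in $s$, and hence less than $T$ in $s'$. In particular, its processing time on its new machine is less than $T$. Distinguish between two cases.

**Case 1:** A single job migrates, from $i$ to $k$. Then $L_k<L'_k<T$, so $k\notin R_r$ by (L1). Thus $i\in R_r$, and (L2) gives $k\in R_r$, a contradiction.

**Case 2:** The deviation is cyclic. By (L2), no arc of the migration graph leaves $R_r$, so $K\subseteq R_r$. Therefore $L'_i<T\le L_i$ for every $i\in K$.

For $i\in K$, let $a_i$ be the sum of $y_ip_{ij}$ over the jobs that leave $i$, and let $b_i$ be the same sum over the jobs that enter $i$. Then
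$$a_i\le y_iL_i,\qquad b_i\le y_iL'_i,\qquad d_i:=a_i-b_i=y_i(L_i-L'_i)>0 .$$
Let $a,b,d$ be the sums of these quantities over $K$. Applying (L2) to each migrating job gives $a\le\beta b$, and so
$$d=a-b\le a/9. \tag{1}$$

Call $i\in K$ *high* if $L_i\ge 3T/2$, and *low* otherwise. If $i$ is high, then $L_i-L_i'>L_i-T\ge L_i/3$, and so $a_i\le3d_i$. The high machines thus contribute at most $3d$ to $a$.

Next, let $K'$ be the set of machines that receive a job from a low machine. For $k\in K'$ we have $L'_k<3T/4\le 3L_k/4$. Hence $L'_k<3(L_k-L'_k)$, and so $b_k\le3d_k$. By (L2), the low machines contribute at most $\beta\sum_{k\in K'}b_k\le3\beta d$ to $a$.

Together with (1), this gives $a\le3(1+\beta)d\le\frac{51}{72}a$, which is impossible since $a>0$. □

### 3.2 The Algorithm

The algorithm maintains a schedule, a price for every machine, and a set of *active* machines. Initially all machines are active. A job is active if its machine is. We use the following terms.

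- $T$ is half of the maximum load of an active machine.
- An active machine is *light* if its load is less than $T$.
- Job $j$ is *short* on machine $k$ if $p_{kj}<T$.
- $G$ is the directed graph on the active machines with an arc from $i$ to $k\ne i$ whenever some job on $i$ is short on $k$.

The algorithm preserves the invariant

(I) *If job $j$ is on an active machine $i$ and is short on an active machine $k$, then $y_ip_{ij}\le\beta y_kp_{kj}$.*

**Lemma 3.4** *One can compute in polynomial time a schedule of makespan at most $2\,OPT$ and rational prices $y_i\ge1$ that satisfy (I).*

*Proof*: For an integer $\Theta$, let $Q(\Theta)$ be the polytope of all $x\ge0$ such that $\sum_ix_{ij}=1$ for every $j$, $\sum_jp_{ij}x_{ij}\le\Theta$ for every $i$, and $x_{ij}=0$ whenever $p_{ij}>\Theta$. We use the rounding theorem of Lenstra et al. (1990): from a vertex $x$ of $Q(\Theta)$ one can compute in polynomial time a schedule $s$ of makespan at most $2\Theta$, with $x_{s_jj}>0$ for every $j$.

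Find by binary search the least $\Theta$ with $Q(\Theta)\ne\emptyset$. Clearly $\Theta\le OPT$. Compute a vertex $x$ that minimizes $\sum_{i,j}p_{ij}x_{ij}$, and optimal dual multipliers $\lambda_i\ge0$ for the load constraints. Set $y_i=1+\lambda_i$. By complementary slackness, $x_{ij}>0$ implies $y_ip_{ij}\le y_kp_{kj}$ for all $k$ with $p_{kj}\le\Theta$. The rounded schedule has $T\le\Theta$, so (I) holds. □

Starting from this schedule, the algorithm repeats the following until no machine is active.

1. Compute $T$ and $G$. Let $R$ be the set of active machines from which no light machine is reachable in $G$. (Every machine is reachable from itself.)
2. If $R\neq\emptyset$, *retire* $R$: it becomes the next layer, with level $T$, and its machines become inactive.
3. If $R=\emptyset$, perform a *round*, as described next.

When a round starts, the most loaded active machine is not light and reaches a light machine, so $G$ has an arc. Let $P$ be the largest processing time in the instance that is smaller than $T$. The values $T$ and $P$ stay fixed during the round. An active machine is *heavy* whenever its current load is at least $T+P$. Note that $T+P<2T$.

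The *origin* of an active job $j$ is its machine $o$ at the start of the round. Let $k_1,\dots,k_t$ be the active machines $k$ on which $j$ is short and $y_kp_{kj}<y_op_{oj}$, in non-decreasing order of $y_kp_{kj}$. If $t\ge1$, the *itinerary* of $j$ is
$$o,\ k_1,\ \dots,\ k_t,\ o .$$
Such a job is *waiting* while it is at its first stop, and is a *guest* while it is at one of $k_1,\dots,k_t$. To *advance* it is to move it to its next stop. A job with $t=0$, or at its last stop, does not move for the rest of the round.

The round proceeds as follows.

- While some heavy machine $i$ holds a waiting job or a guest, do the following. If $i$ holds a waiting job, advance it. Otherwise, advance a guest of $i$ and *mark* $i$.
- Then mark every heavy machine, and multiply the price of each marked machine by $\beta$. Marks are erased before the next round.

Each job advances at most $m$ times, so a round consists of at most $nm$ moves.

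### 3.3 Analysis

Call a round *exceptional* if some job that is not short on its origin ends the round on another machine.

**Lemma 3.5** *Consider a round that starts in a state satisfying (I).*

*(a) The maximum active load does not increase. If no machine is marked, it ends below $T+P$.*

*(b) Invariant (I) holds after the round.*

*(c) If the round is not exceptional, then every active machine that is marked, or was not light at the start, ends with load at least $T$.*

*Proof*: (a) A machine that is heavy at the end has no guests, so it holds a subset of its original jobs. It is also marked. Every other active machine has load less than $T+P<2T$.

(b) By (a), the threshold does not increase, so it suffices to verify (I) for the old $T$. Let $y$ denote the old prices. Suppose that job $j$, with origin $o$, ends on machine $i$ and is short on an active machine $k$. Then
$$y_ip_{ij}\le y_op_{oj}\le\beta y_kp_{kj}.$$
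The price update can violate (I) only if $i$ is marked and $k$ is not. We show that in this case $y_ip_{ij}\le y_kp_{kj}$, which suffices.

Assume that $y_kp_{kj}<y_ip_{ij}$. Then $k$ is on the itinerary of $j$. Machine $i$ has no waiting job when it is marked, and it cannot acquire one later. So $j$ is either a guest on $i$ or at its last stop. In both cases $j$ has already passed $k$, by the order of the itinerary. Thus $k$ advanced a guest and is marked, a contradiction.

(c) Let $i$ be such a machine. If $i$ is the origin of a job that is not short on it, then this job is on $i$ at the end, and the load is at least $T$. Otherwise, every job that is on $i$ during the round has processing time at most $P$ there. A job leaves $i$ only when the load is at least $T+P$. Hence, once the load of $i$ is at least $T$, it remains so. This happens at some moment, because $i$ started with load at least $T$ or was heavy when marked. □

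Retiring a layer cannot increase $T$, and so it also preserves (I). Hence (I) always holds, and $T$ is non-increasing throughout the execution.

**Lemma 3.6** *The algorithm runs in polynomial time.*

*Proof*: There are at most $m$ retirements. We bound the number of rounds of three kinds.

*Rounds with no marked machine.* By Lemma 3.5(a), the new threshold $T'$ satisfies $T'-P<(T-P)/2$. The threshold is a multiple of $1/2$ and is at most $np_{max}$, so $1/2\le T-P\le np_{max}$ at the start of every round. Therefore each value of $P$ occurs in $O(\log(2np_{max}))$ such rounds. There are at most $nm$ values of $P$.

*Exceptional rounds.* Suppose that job $j$ is not short on its origin $o$ and ends the round elsewhere. It is never again short on $o$, so it never returns to $o$. Hence there are at most $nm$ exceptional rounds.

*Rounds with a marked machine.* It suffices to bound the prices. Let $B=\beta p_{max}$, and let $Y$ be the maximum price of a light machine at the start of a round. By (I), $y_i\le By_k$ along every arc $(i,k)$ of $G$. Every active machine reaches a light one. So all active prices are at most $B^{m-1}Y$ at the start of the round, and at most $B^mY$ at its end.

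If the round is not exceptional, then by Lemma 3.5(c) every machine that is light at the start of the next round was light and unmarked in this one. In that case $Y$ does not increase. After an exceptional round, $Y$ grows by a factor of at most $B^m$. Consequently, no price ever exceeds $Y_0B^{m(nm+1)}$, where $Y_0$ is the largest initial price.

Prices start at 1 or more, and $Y_0$ has polynomial encoding length. So each machine is marked in polynomially many rounds. This also shows that all prices have polynomial encoding length. □

*Proof of Theorem 3.1*: Consider the moment at which $R_r$ is retired with level $T_r$. The active set is $A_r$. The maximum active load is $2T_r$ and never increases afterwards. No machine of $R_r$ is light, and the jobs and prices of $R_r$ never change again. This gives (L1).

By the choice of $R_r$, no arc of $G$ leaves it. Together with (I), this gives (L2). The final schedule is therefore layered, and it is a 2-SE by Lemma 3.3. Its makespan is at most the initial one, which is at most $2\,OPT$. The running time is bounded in Lemma 3.6. □

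## 4. Approximation Schemes

**Theorem 4.1** *Let $0<\varepsilon\le1$ be rational. A $(1+\varepsilon)$-SE with makespan at most $(1+\varepsilon)OPT$ can be computed in time polynomial in the input length times*

*(i) $n^{O(\varepsilon^{-1}\log(2/\varepsilon))}$ on related machines, and*

*(ii) $n^{O(m^2/\varepsilon)}$ on unrelated machines.*

An approximately optimal load vector is not enough here. A coalition may improve a few machines while the rounding error sits on others. We therefore find an *exactly* minimal solution of a relaxation in which small jobs may be split. Any deviation from its rounding can then be turned into a better solution of the relaxation.

### 4.1 Minimal Budgets

Fix an integer $q\ge1$ and a rational $0<\eta\le1/5$, and let $\delta=\eta/(q(1+\eta))$. Scale the instance so that all processing times are at least $2m$.

A *budget* is a vector $z=(u_i,g_i)_{i\in M}$ of $2m$ non-negative integers. We call $u_i$ the *capacity* of machine $i$, and
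$$\tau_i=\delta\max\{g_i,\,u_i/2\}$$
its *splitting threshold*. A *fractional schedule* is a vector $x\ge0$, supported on finite processing times, with $\sum_ix_{ij}=1$ for every $j$. Job $j$ is *split on* $i$ if $0<x_{ij}<1$.

We say that $x$ *fits* $z$ if, for every machine $i$, we have $\sum_jp_{ij}x_{ij}\le u_i$ and every job $j$ split on $i$ has $p_{ij}\le\tau_i$. A budget is *feasible* if some fractional schedule fits it. Increasing coordinates preserves feasibility.

A *$q$-oracle* decides whether a given budget is feasible. If it is, the oracle returns a fitting fractional schedule with at most $q$ jobs split on each machine.

**Definition 4.2** *For a coordinate $a$ with $z_a>0$, let $z[a]$ be the budget with value $z_a-1$ in coordinate $a$ and value $\max\{z_b,z_a-1\}$ in every other coordinate $b$. A feasible budget $z$ is* minimal *if $z[a]$ is infeasible for every such $a$.*

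**Claim 4.3** *A minimal budget can be computed with polynomially many oracle calls.*

*Proof*: Set all coordinates to the makespan of an arbitrary schedule, and declare them free. Repeat the following while free coordinates remain. By binary search, lower the common value of the free coordinates to the least value $t$ that keeps the budget feasible. If $t=0$, stop. Otherwise, go over the free coordinates one at a time. Lower each to $t-1$ if this keeps the budget feasible, and otherwise fix it at $t$.

Each pass fixes a coordinate, so there are at most $2m$ passes. Let $z$ be the final budget. When coordinate $a$ was fixed at $t$, the infeasible budget just tested had value $t-1$ in coordinate $a$. In every other coordinate $b$ it had value at least $\max\{z_b,t-1\}$. Hence $z[a]$ is infeasible. □

We write $z[u_i]$ and $z[g_i]$ for the budgets $z[a]$ that correspond to the two coordinates of machine $i$.

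**Lemma 4.4** *Let $z$ be minimal, and let $x$ fit $z$ with at most $q$ jobs split on each machine. Let $s$ assign each job $j$ to a machine that maximizes $x_{ij}$. Then $s$ is a $\frac{1+\eta}{1-\eta}$-SE with makespan at most $(1+\eta)OPT$.*

*Proof*: We first show that
$$q\tau_i\le\eta u_i\quad\text{and}\quad L_i\le(1+\eta)u_i\qquad\text{for every } i. \tag{2}$$
Suppose that $g_i>u_i+q\tau_i$. Modify $x$ by assigning wholly to $i$ every job that is split on $i$. The load of $i$ is now an integer smaller than $g_i$, no job is split on $i$, and the other machines only lose load. So $z[g_i]$ is feasible, a contradiction.

Therefore $g_i\le u_i+q\tau_i$, which gives $\tau_i\le\delta(u_i+q\tau_i)$. By the choice of $\delta$, this is $q\tau_i\le\eta u_i$. Also $L_i\le u_i+q\tau_i$, and (2) follows.

If $u_i>OPT$ for some $i$, then an optimal schedule fits $z[u_i]$. So all capacities are at most $OPT$, and the makespan bound follows from (2).

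Now let $\alpha=\frac{1+\eta}{1-\eta}$, and suppose that $s'$ is a unilateral or cyclic $\alpha$-deviation from $s$. By (2), a job that leaves machine $i$ has cost less than $(1-\eta)u_i$ in $s'$. Distinguish between two cases.

**Case 1:** A single job $j$ migrates, from $i$ to $k$. Modify $x$ by assigning wholly to $k$ both $j$ and every job that is split on $k$. The load of $k$ is now an integer that is at most
$$L'_k+q\tau_k<(1-\eta)u_i+\eta u_k\le\max\{u_i,u_k\}.$$
So it is within the capacity of $k$ in $z[u_i]$.

Machine $i$ loses load at least $x_{ij}p_{ij}\ge p_{ij}/m\ge2$. In particular $u_i\ge2$, and the new load of $i$ is at most $u_i-1$. The other machines only lose load.

It remains to check the splitting thresholds. In $z[u_i]$, the second coordinate of machine $i$ is $\max\{g_i,u_i-1\}\ge\max\{g_i,u_i/2\}$, and no coordinate of another machine decreases. So no threshold is smaller than in $z$. Hence $z[u_i]$ is feasible, a contradiction.

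**Case 2:** The deviation is cyclic, with vertex set $K$. Let $i\in K$ maximize $u_i$. Every $k\in K$ receives a job from $K$, so $L'_k<(1-\eta)u_i$.

Modify $x$ as follows. Assign each job with $s_j\in K$ wholly to $s'_j$, which is in $K$. Any other job that has a positive fraction on a machine of $K$ is split on that machine. Assign it wholly to one such machine.

Now no job is split on a machine of $K$. The load of each $k\in K$ is an integer that is at most $L'_k+q\tau_k<u_i$. The machines outside $K$ only lose load. So $z[u_i]$ is feasible, a contradiction. □

### 4.2 The Oracles

**Lemma 4.5** *Suppose that the machines are related and that every interval $(w,2w]$ contains $O(1/\eta)$ distinct job sizes. Then there is a 2-oracle whose running time is polynomial in the input length times $n^{O(\eta^{-1}\log(1/\eta))}$.*

*Proof*: Given a budget, let $W_i=u_i/t_i$ and $\theta_i=\tau_i/t_i$, so that $W_i\le2\theta_i/\delta$. Number the machines so that $\theta_1\le\dots\le\theta_m$, and let $\theta_0=0$. A job is *small for* $i$ if its size is at most $\theta_i$.

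A fitting fractional schedule gives each machine $i$ a set $B_i$ of whole jobs with sizes in $(\theta_i,2\theta_i/\delta]$. It also gives $i$ fractions of jobs that are small for $i$, of total size at most $F_i=W_i-\sum_{j\in B_i}p_j$.

Fix disjoint sets $B_i$ of this kind, with all $F_i\ge0$, that together contain every job larger than $\theta_m$. We place the other jobs using a queue. At step $i$, append those whose size lies in $(\theta_{i-1},\theta_i]$, and let $e_i$ be their total size. Then fill machine $i$ from the front of the queue, until its free space $F_i$ is used or the queue is empty. Only the first and last jobs taken can be split on $i$. The volume left in the queue satisfies
$$V_0=0,\qquad V_i=\max\{0,\ V_{i-1}+e_i-F_i\}.$$

If $V_m=0$, we have a fitting fractional schedule. Otherwise, let $h$ be the last index with $V_h=0$. Then $\sum_{i>h}e_i>\sum_{i>h}F_i$. The jobs counted on the left are small only for machines $i>h$. So no fitting fractional schedule uses these sets $B_i$.

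We choose the sets $B_1,B_2,\dots$ by dynamic programming. A job of size at most $\theta_i$ cannot belong to $B_k$ for $k\ge i$, so $e_i$ is determined by $B_1,\dots,B_{i-1}$. After step $i$, the earlier choices affect the future only through $V_i$ and the number of used jobs of each size larger than $\theta_i$.

All these used jobs have sizes in $(\theta_i,2\theta_i/\delta]$, an interval with $D=O(\eta^{-1}\log(1/\eta))$ distinct sizes. So there are at most $(n+1)^D$ vectors of counts, and at most $(n+1)^D$ choices for the next set, up to exchanging jobs of equal size. Since $V_{i+1}$ is monotone in $V_i$, it suffices to keep the least $V_i$ for each vector. The budget is feasible if and only if some final state has $V_m=0$ and has used every job larger than $\theta_m$. □

**Lemma 4.6** *On unrelated machines there is an $m$-oracle whose running time is polynomial in the input length times $n^{O(m^2/\eta)}$.*

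*Proof*: Here $q=m$. Since $u_i\le2\tau_i/\delta$, machine $i$ can hold at most $2/\delta=O(m/\eta)$ jobs with $p_{ij}>\tau_i$, all of them whole. Enumerate these jobs for all machines.

For each choice, assigning the remaining $n'$ jobs is a linear program over the pairs with $p_{ij}\le\tau_i$. It has $n'$ assignment constraints and $m$ load constraints. If it is feasible, a vertex has at most $n'+m$ positive variables, and so at most $m$ split jobs. □

*Proof of Theorem 4.1*: Let $\eta=\varepsilon/5$, so that $(1+\eta)^2/(1-\eta)\le1+\varepsilon$. Part (ii) follows from Claim 4.3 and Lemmas 4.4 and 4.6.

For part (i), round every job size up to an integer with at most $\ell=1+\lceil\log_2(1/\eta)\rceil$ significant binary digits. Each size grows by a factor of at most $1+\eta$, and each interval $(w,2w]$ contains at most $2^\ell=O(1/\eta)$ rounded sizes. Apply Claim 4.3 and Lemmas 4.4 and 4.5 to the rounded instance.

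Rounding multiplies every load in every schedule by a factor between $1$ and $1+\eta$. So the resulting schedule is a $\frac{(1+\eta)^2}{1-\eta}$-SE of the original instance, and its makespan is at most $(1+\eta)^2OPT$. □

## 5. Computational Complexity

Feldman and Tamir proved that it is NP-hard to decide whether a given NE is an SE. This does not exclude an efficient algorithm that *finds* a stable schedule. An SE can also have a large makespan, so hardness does not follow directly from that of makespan minimization.

Our reduction adds jobs that carry a large load on one machine over to all the others. After that, every job prefers the optimal schedule.

**Theorem 5.1** *Fix $\alpha\ge\gamma\ge1$. Suppose that a polynomial-time algorithm computes, on unrelated machines, an $\alpha$-SE that has no unilateral $\gamma$-deviation. Then, for every $\varepsilon>0$, the minimum makespan on unrelated machines can be approximated within $\alpha\gamma+\varepsilon$ in polynomial time.*

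*Proof*: Given an instance with optimal makespan $OPT$, use Lemma 3.4 to compute $U$ with $OPT\le U\le2\,OPT$. Fix integers $h\ge\gamma(\alpha+1)/\varepsilon$ and $\nu>\alpha(2h+1)$, and let $\mu=U/(2h)$. Then
$$\mu\le OPT/h\qquad\text{and}\qquad\nu\mu>\alpha(OPT+\mu).$$

For every ordered pair $(i,k)$ of distinct machines, add $\nu$ jobs. Each has time $\mu/(\nu m)$ on its *home* $i$, time $\mu$ on $k$, and time $\infty$ elsewhere. (A common scaling makes all finite times integral.) Let $s^*$ schedule the original jobs optimally and place every new job at home. Its makespan is at most $OPT+\mu$.

Run the assumed algorithm on the new instance. Let $s$ be its output, and let $C$ be the makespan of $s$, attained on machine $i$. Suppose that
$$C>\gamma\big(\alpha(OPT+\mu)+\mu\big).$$
Consider any machine $k\ne i$. If all jobs of the pair $(i,k)$ are on $k$, then $L_k\ge\nu\mu$. Otherwise one of them is on $i$. Moving it to $k$ is not a $\gamma$-deviation, so $L_k+\mu\ge C/\gamma$. In both cases $L_k>\alpha(OPT+\mu)$, and the same bound holds for $L_i=C$.

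Thus every job pays more than $\alpha(OPT+\mu)$ in $s$ and at most $OPT+\mu$ in $s^*$. So $s^*$ is an $\alpha$-deviation from $s$, a contradiction.

It follows that $C\le\alpha\gamma\,OPT+\gamma(\alpha+1)\mu\le(\alpha\gamma+\varepsilon)OPT$. Deleting the new jobs from $s$ gives the required schedule. □

Infinite times are not essential here. Replace them by a number larger than $\alpha$ times the sum of all finite times. An $\alpha$-SE never uses such an entry, because the jobs that did could move together to machines on which their times were finite.

Lenstra et al. (1990) proved that it is NP-hard to approximate the makespan on unrelated machines within any factor below $3/2$. Taking $\gamma=\alpha$ and $\gamma=1$ in Theorem 5.1 gives the following.

**Corollary 5.2** *On unrelated machines, it is NP-hard to compute an $\alpha$-SE for any $1\le\alpha<\sqrt{3/2}$, and to compute an NE that is an $\alpha$-SE for any $1\le\alpha<3/2$. A polynomial-time algorithm for the first problem with $\alpha<\sqrt2$, or for the second with $\alpha<2$, would approximate the makespan within a constant smaller than 2.*

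## 6. Conclusions and Open Problems

Assuming P ≠ NP, our results determine which of the three classical machine environments admit an approximation scheme for strong equilibria. Identical and related machines do, for any number of machines. Unrelated machines do when their number is fixed. Otherwise they do not, but a factor of 2 is attainable together with the best known makespan guarantee.

The following questions remain open.

**1.** We have not determined the best factor for unrelated machines, which lies between $\sqrt{3/2}$ and $2$. A factor in $[\sqrt2,2)$ would have no known consequence for makespan minimization.

**2.** Our schedules are only approximately stable against unilateral deviations, whereas the scheme of Feldman and Tamir for a fixed number of identical machines returns an exact NE. Can one compute an exact NE that is also a 2-SE on unrelated machines? By Corollary 5.2, that factor could not be improved without improving the makespan approximation.

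**3.** For identical or related machines, can the running time be made polynomial in $1/\varepsilon$?

**4.** Our guarantees concern $IR_{min}$. Can similar algorithms control the maximum improvement ratio, or the damage to jobs outside the coalition?
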